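\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\eye}{\bm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dKT}{d_{\mathrm{KT}}}
\newcommand{\oP}{o_{\PP}}
\renewcommand{\epsilon}{\varepsilon}
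\renewcommand{\emptyset}{\varnothing}
\renewcommand{\hat}{\widehat}

\title{A short proof of the thresholds for inferring\\ a ranked community in a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planted ranked subgraph model, about $k$ of the $n$ vertices of a random directed graph of density $p$ carry a hidden ranking, which each edge among them respects with probability $\frac12+q$.
Kunisky, Spielman, Wein, and Yu found the statistical and computational thresholds for detecting and recovering this community when $k$, $p$, and $q$ are powers of $n$.
We give a short proof of their full characterization.
The four lower bounds, originally proved by four different arguments, all follow from one expansion of the likelihood ratio and one count of connected graphs.
Bounding the degree of an algorithm and bounding the size of the community turn out to have the same effect: each limits the number of vertices in the graphs that must be counted.
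The proof also extends the computational lower bounds, from degree $(\log n)^{2-\epsilon}$ for detection and degree $n^{o(1)}$ for recovery, to every degree $o(1/(pq^2))$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \emph{planted ranked subgraph (PRS) model} of Kunisky, Spielman, Wein, and Yu \cite{KSWY}.
It describes a network of directed interactions in which a few individuals follow a hidden hierarchy.
They interact as often as everyone else, so only the directions of their interactions can give them away.

A directed graph on $[n]$ is encoded by a skew-symmetric matrix $Y\in\{0,\pm1\}^{n\times n}$, with $Y_{ij}=1$ for an edge from $i$ to $j$.
A \emph{ranked set} is a set $T\subseteq[n]$ together with a bijection $\tau:T\to\{1,\dots,|T|\}$.
Its \emph{sign matrix} $X(T,\tau)$ has $(i,j)$ entry $\sgn(\tau(j)-\tau(i))$ if $i,j\in T$, and $0$ otherwise.

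The parameters are $1\le k\le n$, $0<p\le1$, and $0<q\le\frac12$.
In the \emph{planted model} $\sP$, each vertex joins a community $S$ independently with probability $k/n$, and $S$ receives a uniformly random ranking $\sigma$.
Given $(S,\sigma)$, and with $X=X(S,\sigma)$, the entries $(Y_{ij})_{i<j}$ are independent with
\begin{equation}\label{eq:model}
\PP[Y_{ij}=\pm1\mid S,\sigma]=p\left(\tfrac12\pm qX_{ij}\right),\qquad \PP[Y_{ij}=0\mid S,\sigma]=1-p.
\end{equation}
The \emph{null model} $\sQ$ is \eqref{eq:model} with $S=\emptyset$, so that $X=0$.

The main result of \cite{KSWY} is the phase diagram of this model when $k$, $p$, and $q$ are powers of $n$.
It gives four thresholds, for detection and for recovery, each with and without a computational constraint.
We reprove both sides of all four.
The separate results of \cite{KSWY} on two extreme cases with $p=1$ are not revisited here.

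\subsection{Detection and Recovery}

We use the criteria of success from \cite{KSWY}.

\begin{definition}[Strong and weak detection]
The \emph{error} of a test $f(Y)\in\{0,1\}$ is $\sQ[f=1]+\sP[f=0]$.
A sequence of tests achieves \emph{strong detection} if its error tends to $0$, and \emph{weak detection} if its error is at most $1-\Omega(1)$.
\end{definition}

For ranked sets $(S,\sigma)$ and $(T,\tau)$, the \emph{Hamming distance} is $\dH(S,T)=|S\triangle T|$.
The \emph{Kendall tau distance} $\dKT(\sigma,\tau)$ counts the pairs in $S\cap T$ that $\sigma$ and $\tau$ order differently.

\begin{definition}[Strong and weak recovery]
An estimator $(\hat S,\hat\sigma)$ computed from $Y\sim\sP$ achieves \emph{strong recovery} if $\EE\,\dH(S,\hat S)=o(k)$ and $\EE\,\dKT(\sigma,\hat\sigma)=o(k^2)$.
It achieves \emph{weak support recovery} if $\EE\,\dH(S,\hat S)\le(1-\Omega(1))k$.
\end{definition}

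\subsection{Main Results: Log-Densities}

The \emph{log-density setting} fixes $\alpha,\beta,\gamma\in(0,1)$ and takes
\[
q=n^{-\alpha},\qquad k=n^{\beta},\qquad p=n^{-\gamma}.
\]
The following four statements contain Theorems~1.5--1.8 of \cite{KSWY}.
As in that paper, computational lower bounds are lower bounds against low-degree polynomials.
The terms used to state them are defined in Section~\ref{sec:low-deg}.

\begin{theorem}[Computational detection]\label{thm:comp-det}
In the log-density setting:
\begin{itemize}
\item If $\beta>\frac23\alpha+\frac13\gamma+\frac12$, then thresholding an explicit polynomial of degree $2$ achieves strong detection in polynomial time.
\item If $\beta<\frac23\alpha+\frac13\gamma+\frac12$ and $D=o(n^{2\alpha+\gamma})$, then $\Adv_{\le D}=1+o(1)$, and polynomials of degree at most $D$ cannot weakly separate $\sQ$ from $\sP$.
\end{itemize}
\end{theorem}

\begin{theorem}[Statistical detection]\label{thm:stat-det}
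In the log-density setting:
\begin{itemize}
\item If $\beta>\min\{2\alpha+\gamma,\frac23\alpha+\frac13\gamma+\frac12\}$, then some test achieves strong detection.
\item If $\beta<\min\{2\alpha+\gamma,\frac23\alpha+\frac13\gamma+\frac12\}$, then no test achieves weak detection.
\end{itemize}
\end{theorem}

\begin{theorem}[Computational recovery]\label{thm:comp-rec}
In the log-density setting:
\begin{itemize}
\item If $\beta>\alpha+\frac12\gamma+\frac12$, then a polynomial-time spectral algorithm applied to the Hermitian matrix $\eye Y$ achieves strong recovery.
It also does so outside the log-density setting, whenever $q=\omega(\frac{\sqrt n}{k\sqrt p})$, $p=\Omega(\frac{\log n}{n})$, and $k=\omega(1)$.
\item If $\beta<\alpha+\frac12\gamma+\frac12$ and $D=o(n^{2\alpha+\gamma})$, then $\MMSE_{\le D}=(1-o(1))k$.
That is, polynomials of degree at most $D$ fail at weak support recovery.
\end{itemize}
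\end{theorem}

\begin{theorem}[Statistical recovery]\label{thm:stat-rec}
In the log-density setting:
\begin{itemize}
\item If $\beta>2\alpha+\gamma$, then a variant of maximum likelihood achieves strong recovery.
\item If $\beta<2\alpha+\gamma$, then no estimator achieves strong recovery, or even weak support recovery.
\end{itemize}
\end{theorem}

The degree bounds in \cite{KSWY} are $O((\log n)^{2-\epsilon})$ in Theorem~\ref{thm:comp-det} and $n^{o(1)}$ in Theorem~\ref{thm:comp-rec}.
The polynomial degrees above require no additional argument.

The thresholds are easiest to read in terms of
\[
\rho=\frac kn,\qquad \lambda=4pq^2,\qquad \mu=n\rho^2=\frac{k^2}{n}.
\]
In the log-density setting $\rho\to0$ and $\lambda=4n^{-2\alpha-\gamma}\to0$, while
\begin{equation}\label{eq:dictionary}
\lambda^2\mu^3=16\,n^{6(\beta-\frac23\alpha-\frac13\gamma-\frac12)},\qquad
\lambda\mu=4\,n^{2(\beta-\alpha-\frac12\gamma-\frac12)},\qquad
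\lambda k=4\,n^{\beta-2\alpha-\gamma}.
\end{equation}

Here is how these three quantities arise in the lower bounds.
Each bound reduces to a weighted count of connected graphs on at most $K$ vertices.
When such a graph is built edge by edge, an edge to a new vertex contributes $O(\lambda\mu)$ and an edge to an old vertex contributes $O(\lambda K)$.
For polynomials of degree $D$ we can take $K=D+1$.
For arbitrary algorithms we can take $K=2k$, by discarding the unlikely event $|S|>2k$.
Recovery involves only the graphs through one given vertex, so it fails when $\lambda\mu$ and $\lambda K$ are small.
Detection also sums over that vertex, which costs a factor $\mu$.
However, a single edge carries no signal, so for large $\mu$ the first term is $\mu(\lambda\mu)^2=\lambda^2\mu^3$.

\subsection{Related Work}

The model and the thresholds are due to \cite{KSWY}, following work on the case $k=n$, $p=1$ in \cite{KSY}.
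In \cite{KSWY}, the low-degree detection bound optimizes a sum over graphs in three ranges of $\beta$.
The statistical detection bound estimates two moment generating functions, of the number of inversions of a permutation and of the cube of a binomial variable.
The low-degree recovery bound follows Schramm and Wein \cite{SchW}: it applies Jensen's inequality, inverts a triangular system, and controls the resulting recursion by three inductions.
The statistical recovery bound is a further argument based on two-point testing.
Lemma~\ref{lem:count} and Proposition~\ref{prop:main} below replace all of these steps.

For the upper bounds we keep the algorithms of \cite{KSWY}, as well as their diagonalization of the sign matrix, and shorten the analysis.
Conditioning on the signal removes the case analysis from the variance of the quadratic test, and one union bound serves both statistical upper bounds.
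We also observe in Remark~\ref{rem:wins} that counting wins, a familiar method for global rankings \cite{ShW,KSY}, already recovers the community down to the computational threshold.
Thus the phase diagram itself needs no random matrix theory.

The closest earlier work to our recovery bound is that of Sohn and Wein \cite{SoW}.
They bound low-degree correlation by the norm of a dual certificate, which is a solution of a linear system.
For planted submatrix and planted dense subgraph they reach degrees of the same order as ours.
Without the truncation on $|S|$, our identity \eqref{eq:identity} is the counterpart for the PRS model of their explicit certificate for planted submatrix, which is also indexed by connected graphs through one vertex.
Here the certificate is read off directly from the likelihood ratio, with no linear system or basis in the latent variables.
It also survives the truncation, which is what lets it apply to arbitrary estimators.
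Fu and Sohn \cite{FS} developed a conditional form of the certificate method for planted dense subhypergraphs, and another approach to low-degree estimation is given in \cite{CGGV}.

Our remaining ingredients are standard.
Low-degree detection bounds by orthogonal expansion go back to \cite{HS}; see the survey \cite{KWB}.
Statistical and low-degree detection bounds for other models are treated side by side in \cite{EH,CV}.
Truncating the size of the community appears in \cite{HWX,KSWY}.
Encoding connected graphs by traversals, and exponentiating to pass from connected graphs to all graphs, are familiar from cluster expansions; see \cite{CL} for a recent use in low-degree analysis.

\section{Notations}

A graph $A$ is identified with its edge set, a subset of $\binom{[n]}2$.
It has $|A|$ edges, and $V(A)$ is its set of non-isolated vertices.
We put $Y^A=\prod_{\{i,j\}\in A,\,i<j}Y_{ij}$.
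Let $\sC$ be the family of connected graphs containing vertex $1$.
It includes the edgeless graph, which as a member of $\sC$ has $V(A)=\{1\}$.

We write $\theta_i=\One\{i\in S\}$, and $\eye$ for the imaginary unit.
The norm $\|\cdot\|$ is the Euclidean or operator norm, and $C$ denotes an absolute constant.
A random variable is $\oP(a_n)$ if its ratio to $a_n$ tends to $0$ in probability.
Under $\sP$ the size $|S|$ has mean $k$ and variance at most $k$, so
\begin{equation}\label{eq:size}
\EE|S|^2\le2k^2,\qquad \sP[|S|>2k]\le1/k,\qquad |S|=k+\oP(k)\ \text{ if }k\to\infty.
\end{equation}

\section{Preliminaries}

\subsection{Low-Degree Polynomial Algorithms}\label{sec:low-deg}

Polynomials are real and have variables $(Y_{ij})_{i<j}$.
Since $Y$ takes finitely many values, every function of $Y$ is a polynomial, and the degree bound $D=\infty$ is no restriction.

\begin{definition}[Low-degree detection and recovery]
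A sequence of polynomials $f$ \emph{weakly separates} $\sQ$ from $\sP$ if $\EE_\sP f-\EE_\sQ f$ is positive and is $\Omega(\max\{\Var_\sQ f,\Var_\sP f\}^{1/2})$.
The \emph{low-degree advantage} and the \emph{low-degree minimum mean squared error} are
\[
\Adv_{\le D}=\sup_{\substack{\deg f\le D\\ \EE_\sQ f^2\ne0}}\frac{\EE_\sP f}{\sqrt{\EE_\sQ f^2}},\qquad
\MMSE_{\le D}=\sum_{i=1}^n\ \inf_{\deg f\le D}\EE_\sP(f-\theta_i)^2.
\]
\end{definition}

The estimator $f=0$ shows that $\MMSE_{\le D}\le k$.
The formal content of the two computational lower bounds in \cite{KSWY} is that $\Adv_{\le D}=1+o(1)$ and that $\MMSE_{\le D}=(1-o(1))k$.

\subsection{Likelihood Ratio Analysis of Planted Ranked Subgraph Model}

Let $L_T$ be the likelihood ratio, with respect to $\sQ$, of the law of $Y$ given $S=T$.
By \eqref{eq:model}, it is the average over $\sigma$ of $\prod_{i<j}(1+2qX_{ij}Y_{ij})$.
Generate $\sigma$ by sorting $T$ according to independent uniform labels $u_1,\dots,u_n\in[0,1]$.
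Expanding the product gives
\begin{equation}\label{eq:expansion}
L_T=\sum_{A\subseteq\binom T2}m_AY^A,\qquad
m_A=(2q)^{|A|}\ \EE\prod_{\{i,j\}\in A,\,i<j}\sgn(u_j-u_i).
\end{equation}
The coefficient $m_A$ does not depend on $T$, and $m_A^2\,p^{|A|}\le\lambda^{|A|}$.
By independence of the labels, $m_A$ is multiplicative over connected components.
In particular it vanishes if some component is a single edge.
The lower bounds use nothing else about rankings.

Given $(S,\sigma)$, the entries $(Y_{ij})_{i<j}$ are independent, and those outside $\binom S2$ have mean $0$ and variance $p$.
Hence, whenever $V(A)$ and $V(B)$ are disjoint from $S$,
\begin{equation}\label{eq:orth}
\EE[Y^AY^B\mid S,\sigma]=p^{|A|}\,\One\{A=B\},\qquad
\EE[Y^Af\mid S,\sigma]=0\ \text{ if }\deg f<|A|.
\end{equation}
The second identity holds because each monomial of $f$ misses some edge of $A$.
Under $\sQ$ we have $S=\emptyset$, so \eqref{eq:orth} holds for all $A$ and $B$.

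\begin{lemma}[Counting connected graphs]\label{lem:count}
Let $K\ge1$ satisfy $\lambda(\mu+K)\le\frac1{32}$, and put
\[
w_d=\lambda^d\sum_{A\in\sC:\ |A|=d,\ |V(A)|\le K}(4\rho^2)^{|V(A)|-1}.
\]
Then $\sum_{d\ge0}w_d\le2$ and $\sum_{d\ge2}w_d\le C\lambda^2(\mu+1)^2$.
\end{lemma}

\begin{proof}
Explore $A$ with a stack that initially holds vertex $1$.
If the top vertex has an unused edge, use one such edge and push its other endpoint, even if that vertex has been seen before.
Otherwise pop.
Since $A$ is connected, all $d$ edges have been used when the stack empties.
There are $d$ pushes and $d+1$ pops, ending with a pop, so at most $4^d$ patterns of pushes and pops can occur.
The pattern and the list of pushed vertices determine $A$.

Fix a pattern.
A pushed vertex is either new, with at most $n$ choices each carrying a factor $4\rho^2$, or already seen, with at most $\min\{d,K\}$ choices each carrying a factor $1$.
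Therefore
\[
w_d\le(4\lambda)^d\,(4\mu+\min\{d,K\})^d\le\big(16\lambda(\mu+\min\{d,K\})\big)^d.
\]
Each of the $d$ factors is at most $\frac12$, which gives the first claim.
Bounding two of them by $16\lambda(\mu+1)d$ instead gives $w_d\le256\lambda^2(\mu+1)^2\,d^2\,2^{2-d}$ for $d\ge2$, and hence the second.
\end{proof}

The next statement contains all four lower bounds.
We will use it with $N=\infty$ for the computational ones, and with $N=2k$ and $D=\infty$ for the statistical ones.

\begin{proposition}[Detection and recovery bounds]\label{prop:main}
Let $1\le N\le\infty$ and $0\le D\le\infty$, and put $K=\min\{N,D+1\}$.
Suppose that $\rho\le\frac12$ and $\lambda(\mu+K)\le\frac1{32}$.
Then, for every polynomial $f$ of degree at most $D$ and every $i\in[n]$,
\begin{align}
\Big(\EE_\sP\big[(f-\EE_\sQ f)\,\One\{|S|\le N\}\big]\Big)^2&\le\big(e^{C\lambda^2(\mu+1)^3}-1\big)\,\Var_\sQ f,\label{eq:det}\\
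\Big(\EE_\sP\big[\theta_if\,\One\{|S|\le N\}\big]\Big)^2&\le8\rho^2\,\EE_\sP f^2.\label{eq:rec}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:det}]
We may assume that $\EE_\sQ f=0$.
Averaging \eqref{eq:expansion} over the community gives
\[
\EE_\sP\big[f\,\One\{|S|\le N\}\big]=\sum_Am_A\,\sP\big[V(A)\subseteq S,\ |S|\le N\big]\,\EE_\sQ[Y^Af].
\]
A term vanishes if $A$ is empty, has a single-edge component, has more than $N$ vertices, or has more than $D$ edges.
So each remaining $A$ is nonempty, and its components lie in the family $\sG$ of connected graphs with at least two edges and at most $K$ vertices.
The probability in the display is at most $\rho^{|V(A)|}$.
By \eqref{eq:orth} and Cauchy--Schwarz, the square of the sum is at most $\EE_\sQ f^2$ times
\[
\sum_{A\text{ remaining}}\lambda^{|A|}\rho^{2|V(A)|}
\le\prod_{G\in\sG}\big(1+\lambda^{|G|}\rho^{2|V(G)|}\big)-1
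\le\exp\Big(n\rho^2\sum_{d\ge2}w_d\Big)-1.
\]
In the last step we bounded the sum over $\sG$ by $n$ times the sum over its members containing vertex~$1$.
Since $n\rho^2=\mu$, Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rec}]
By symmetry take $i=1$.
If $1\in T$, a graph on $T$ consists of the component $A$ of vertex $1$ and an arbitrary graph on $T\setminus V(A)$.
So \eqref{eq:expansion} and multiplicativity give
\[
L_T=\sum_{A\in\sC:\ V(A)\subseteq T}m_AY^A\,L_{T\setminus V(A)}.
\]
Multiply by $\sP[S=T]\,f$, take $\EE_\sQ$, and sum over all $T\ni1$ with $|T|\le N$.
For each $A$, change variables to $R=T\setminus V(A)$.
We have $\sP[S=T]=t^{|V(A)|}\,\sP[S=R]$, where $t=\rho/(1-\rho)\le2\rho$, and $\EE_\sQ[fY^AL_R]=\EE_\sP[fY^A\mid S=R]$.
The result is the identity
\begin{equation}\label{eq:identity}
\EE_\sP\big[\theta_1f\,\One\{|S|\le N\}\big]=\sum_{A\in\sC}m_A\,t^{|V(A)|}\,\EE_\sP[f\psi_A],
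\end{equation}
where
\[
\psi_A=Y^A\,\One\big\{S\cap V(A)=\emptyset,\ |S|+|V(A)|\le N\big\}.
\]
The indicator depends only on $S$ and forces $S$ to avoid $V(A)$.
By \eqref{eq:orth}, the $\psi_A$ are therefore orthogonal under the \emph{planted} model, with $\EE_\sP\psi_A^2\le p^{|A|}$, and $\EE_\sP[f\psi_A]=0$ if $|A|>D$.
Also $\psi_A=0$ if $|V(A)|>N$.
Thus only graphs with at most $K$ vertices contribute to \eqref{eq:identity}.
By Cauchy--Schwarz and Lemma~\ref{lem:count}, its square is at most $\EE_\sP f^2$ times
\[
\sum_{A\in\sC:\ |V(A)|\le K}\lambda^{|A|}(2\rho)^{2|V(A)|}=4\rho^2\sum_{d\ge0}w_d\le8\rho^2.\qedhere
\]
\end{proof}

To turn \eqref{eq:rec} into an error bound, expand $(f-\theta_i)^2$ and use $x^2-2\sqrt8\,\rho x\ge-8\rho^2$ with $x^2=\EE_\sP f^2$.
Under the hypotheses of Proposition~\ref{prop:main}, this gives
\begin{equation}\label{eq:mse}
\EE_\sP(f-\theta_i)^2\ge\rho-8\rho^2-2\,\EE_\sP\big[\theta_if\,\One\{|S|>N\}\big].
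\end{equation}

\subsection{Tools for Analysis of the Algorithms}\label{sec:tools}

Under either model, write
\[
Y=2pqX+W.
\]
Given $(S,\sigma)$, the entries $(W_{ij})_{i<j}$ are independent, centered, at most $2$ in absolute value, and of variance at most $p$.
If $Z$ is a sum, with fixed signs, of at most $m$ distinct such entries, then Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\PP[|Z|\ge x]\le2\exp\Big(-\frac{x^2}{2mp+4x/3}\Big)\le2\exp\Big(-\frac{x^2}{4mp}\Big)\qquad\text{for }0\le x\le mp.
\end{equation}

For the spectral algorithm we need, as \cite{KSWY} do, a standard bound on the norm of a sparse random matrix.

\begin{theorem}[{\cite[Corollary~3.12 and Remark~3.13]{BvH}}]\label{thm:bvh}
Let $M$ be a real symmetric $m\times m$ matrix whose entries on and above the diagonal are independent, centered, and at most $b$ in absolute value.
If $\sum_j\EE M_{ij}^2\le\nu$ for each $i$, then $\PP[\|M\|\ge C\sqrt\nu+x]\le m\exp(-x^2/(Cb^2))$ for all $x\ge0$.
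\end{theorem}

Write $W=U-U^\top$ with $U$ strictly upper triangular.
The matrix $\left(\begin{smallmatrix}0&U\\U^\top&0\end{smallmatrix}\right)$ has norm $\|U\|$, and given $(S,\sigma)$ it satisfies the hypotheses with $b=2$ and $\nu=np$.
So, with probability $1-o(1)$,
\begin{equation}\label{eq:norm}
\|W\|=O\big(\sqrt{np}+\sqrt{\log n}\big).
\end{equation}

Finally, the estimators we construct all have $|\hat S|\le2k$, so $\dH/k$ and $\dKT/k^2$ are bounded in $L^2$ by \eqref{eq:size}.
To prove strong recovery it is therefore enough to show that $\dH=\oP(k)$ and $\dKT=\oP(k^2)$.

\section{Proofs for Log-Density Setting}

We use \eqref{eq:dictionary} throughout to translate the hypotheses on $\alpha,\beta,\gamma$, and we take $n$ large.

\subsection{Computational Detection: Proof of Theorem~\ref{thm:comp-det}}

\subsubsection{Upper Bound}

Here $\lambda^2\mu^3\to\infty$.
Since $\lambda\le1$, this forces $\mu\to\infty$ and $\lambda\mu^2\to\infty$.
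The statistic is
\[
f(Y)=\sum_i\sum_{j<l}Y_{ij}Y_{il},
\]
which has one monomial for each path with two edges.
Each triple in $S$ contributes $1-1+1$ to $f(X)$, as $i$ runs through its first, middle, and last element.
So $f(X)=\binom{|S|}3$, and substituting $Y=2pqX+W$ gives
\[
f(Y)=p\lambda\binom{|S|}3+\sum_{i<j}c_{ij}W_{ij}+f(W),\qquad
c_{ij}=2pq\Big(\sum_{l\ne j}X_{il}-\sum_{l\ne i}X_{jl}\Big).
\]
Given $(S,\sigma)$, the monomials in $W$ appearing here are centered and orthogonal, and $|c_{ij}|\le4pq|S|$.
Put $a=p\lambda k^3/6$.
Under either model, \eqref{eq:size} gives
\[
\frac1{a^2}\,\EE\Big(f(Y)-p\lambda\binom{|S|}3\Big)^2
\le\frac{n^2p\,(4pq)^2\,\EE|S|^2+n^3p^2}{a^2}
=O\Big(\frac1{\lambda\mu^2}+\frac1{\lambda^2\mu^3}\Big)=o(1).
\]
Thus $f(Y)/a$ tends in probability to $0$ under $\sQ$ and to $1$ under $\sP$.
Thresholding at $a/2$ achieves strong detection.

\subsubsection{Lower Bound}

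Here $\lambda^2\mu^3\to0$ and $\lambda D\to0$.
As $\lambda\to0$, we also have $\lambda^2(\mu+1)^3\to0$ and $(\lambda\mu)^3=\lambda\cdot\lambda^2\mu^3\to0$.
So Proposition~\ref{prop:main} applies with $N=\infty$.
By \eqref{eq:det} there is $\delta=o(1)$ such that
\[
|\EE_\sP f-\EE_\sQ f|\le\delta\sqrt{\Var_\sQ f}\qquad\text{whenever }\deg f\le D.
\]
This rules out weak separation.
By Cauchy--Schwarz it also gives $(\EE_\sP f)^2\le(1+\delta^2)\,\EE_\sQ f^2$, so $1\le\Adv_{\le D}\le\sqrt{1+\delta^2}$.\qed

\subsection{Statistical Detection: Proof of Theorem~\ref{thm:stat-det}}

\subsubsection{Upper Bound}\label{sec:scan}

By Theorem~\ref{thm:comp-det} it remains to treat $\beta>2\alpha+\gamma$, in which case $\lambda k/\log n\to\infty$.
For each of the at most $n^k$ ranked sets $(T,\tau)$ of size $\lfloor k\rfloor$, define
\[
\val(T,\tau)=\frac1{pqk^2}\sum_{i<j}Y_{ij}\,X(T,\tau)_{ij}.
\]
Fix $\epsilon\in(0,1)$.
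By \eqref{eq:bernstein} with $m=k^2$ and $x=\epsilon pqk^2$, the contribution of $W$ to $\val(T,\tau)$ exceeds $\epsilon$ in absolute value with probability at most $2\exp(-\epsilon^2\lambda k^2/16)=o(n^{-k})$.
The contribution of $2pqX$ is $2/k^2$ times the number of pairs in $S\cap T$ on which $\sigma$ and $\tau$ agree minus the number on which they disagree.
A union bound shows that, uniformly in $(T,\tau)$,
\begin{equation}\label{eq:val}
\val(T,\tau)=\frac2{k^2}\left[\binom{|S\cap T|}2-2\,\dKT(\sigma,\tau)\right]+\oP(1).
\end{equation}
Under $\sQ$ the bracket is zero.
Under $\sP$ it equals $k^2/2+\oP(k^2)$ if $T$ contains or is contained in $S$ and $\tau$ agrees with $\sigma$ on $S\cap T$.
Hence $\max\val$ is $\oP(1)$ under $\sQ$ and at least $1-\oP(1)$ under $\sP$.
Thresholding it at $\frac12$ achieves strong detection.

\subsubsection{Lower Bound}

Here $\lambda k\to0$ and $\lambda^2(\mu+1)^3\to0$.
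Since $\mu\le k$, Proposition~\ref{prop:main} applies with $N=2k$ and $D=\infty$.
For every test $f$, \eqref{eq:det} and \eqref{eq:size} give
\[
|\EE_\sP f-\EE_\sQ f|\le o(1)+\sP[|S|>2k]=o(1).
\]
The error of the test is therefore $1-(\EE_\sP f-\EE_\sQ f)=1-o(1)$.\qed

\subsection{Computational Recovery: Proof of Theorem~\ref{thm:comp-rec}}

\subsubsection{Upper Bound}

We assume only that $\lambda\mu\to\infty$, $p=\Omega(\log n/n)$, and $k\to\infty$.
These are the general hypotheses of the theorem, and they hold in its log-density case.
Since $\sqrt{np}=2pqk/\sqrt{\lambda\mu}$, the bound \eqref{eq:norm} gives $\|W\|=\oP(pqk)$.

The algorithm computes a unit eigenvector $\hat v$ for the largest eigenvalue of $\eye Y$ and sets
\[
\hat S=\Big\{j:|\hat v_j|^2\ge\frac1{2k}\Big\},\qquad z=\sum_{j\in\hat S}\hat v_j.
\]
It then ranks $\hat S$ in decreasing order of $\arg(\hat v_j\bar z)\in[-\pi,\pi)$.
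Note that $|\hat S|\le2k$, and that multiplying $\hat v$ by a phase does not change the output.

\paragraph{The signal.}
Let $s=|S|$ and index $S$ by rank.
If $\zeta^s=-1$, then for $1\le a\le s$,
\[
\sum_{b=a+1}^{s}\zeta^b-\sum_{b=1}^{a-1}\zeta^b=\sum_{b=a+1}^{a+s-1}\zeta^b=\frac{1+\zeta}{1-\zeta}\,\zeta^a.
\]
So $(\zeta^a)_{a\le s}$, extended by zero outside $S$, is an eigenvector of $X$.
Taking $\zeta=e^{-\eye\pi(2r-1)/s}$ for $r=1,\dots,s$ shows that $\eye X$ has the eigenvalues $\cot\frac{(2r-1)\pi}{2s}$, together with $n-s$ zeros.
The two largest are asymptotic to $\frac{2s}\pi$ and $\frac{2s}{3\pi}$.
A top unit eigenvector $v$ is supported on $S$, with
\[
v_j=\frac{e^{\eye\phi_j}}{\sqrt s},\qquad \phi_j=\frac\pi s\Big(\frac{s+1}2-\sigma(j)\Big)\in\Big(-\frac\pi2,\frac\pi2\Big).
\]

\paragraph{Perturbation.}
We use the usual variational proof of the Davis--Kahan bound \cite{DK}.
Let $H=2pq\,\eye X$, and let $g$ be the gap between its two largest eigenvalues, so that $g=\Theta(pqk)$ with probability $1-o(1)$.
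Since $\hat v$ maximizes the quadratic form of $H+\eye W$,
\[
g\,(1-|v^*\hat v|^2)\le v^*Hv-\hat v^*H\hat v\le2\|W\|.
\]
Choose the phase of $\hat v$ so that $v^*\hat v\ge0$.
Then $\|\hat v-v\|^2=2(1-v^*\hat v)\le4\|W\|/g=\oP(1)$.

\paragraph{Rounding.}
There is a deterministic $\eta\to0$ such that $\|\hat v-v\|\le\eta^2$ and $|s-k|\le\eta k$ with probability $1-o(1)$.
We work on this event.
Call $j$ \emph{good} if $|\hat v_j-v_j|\le\eta/\sqrt k$.
All but at most $\eta^2k$ vertices are good.
A good $j$ has $k|\hat v_j|^2=\theta_j+O(\eta)$, so it lies in $\hat S$ exactly when it lies in $S$.
Hence $\dH(S,\hat S)\le\eta^2k$, and
\[
\Big|z-\sum_{j\in S}v_j\Big|\le|\hat S|^{1/2}\,\|\hat v-v\|+\frac{|S\setminus\hat S|}{\sqrt s}=O(\eta^2\sqrt k).
\]
The angles $\phi_j$ are evenly spaced across $(-\frac\pi2,\frac\pi2)$ and symmetric about $0$, so $\sum_{j\in S}v_j$ is real, positive, and of order $\sqrt k$.
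Therefore $\arg z=O(\eta^2)$, and $\arg(\hat v_j\bar z)=\phi_j+O(\eta)$ for all good $j\in S$.
A pair in $S\cap\hat S$ can thus be misordered only if one of its vertices is not good or their ranks differ by $O(\eta k)$.
This gives $\dKT(\sigma,\hat\sigma)=O(\eta k^2)$, and strong recovery follows.

\begin{remark}[Counting wins suffices for log-densities]\label{rem:wins}
Suppose that $\lambda\mu/\log n\to\infty$, as is the case when $\beta>\alpha+\frac12\gamma+\frac12$.
Fix $\epsilon\in(0,1)$.
By \eqref{eq:bernstein} with $m=n$, a row sum of $W$ exceeds $\epsilon pqk$ in absolute value with probability at most $2\exp(-\epsilon^2\lambda\mu/16)=o(1/n)$.
So, up to a uniform error $\oP(k)$, the score $\frac1{2pq}\sum_jY_{ij}$ equals $|S|+1-2\sigma(i)$ for $i\in S$ and $0$ for $i\notin S$.
It follows that all but $\oP(k)$ members of $S$ have a larger absolute score than every non-member, and that the scores order all but $\oP(k^2)$ pairs in $S$ correctly.
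Keeping the $\lfloor k\rfloor$ vertices of largest absolute score, ranked by decreasing score, therefore achieves strong recovery.
\end{remark}

\subsubsection{Lower Bound}

Here $\lambda\mu\to0$ and $\lambda(D+1)\to0$, so Proposition~\ref{prop:main} applies with $N=\infty$.
The last term of \eqref{eq:mse} is then zero, and summing over $i$ gives
\[
\MMSE_{\le D}\ge n(\rho-8\rho^2)=(1-8\rho)k.
\]
Since $\rho\to0$, the claim follows.\qed

\subsection{Statistical Recovery: Proof of Theorem~\ref{thm:stat-rec}}

\subsubsection{Upper Bound}

Let $(\hat S,\hat\sigma)$ maximize $\val$ over ranked sets of size $\lfloor k\rfloor$.
This is the variant of maximum likelihood used in \cite{KSWY}.
We saw in Section~\ref{sec:scan} that the maximum is at least $1-\oP(1)$, so \eqref{eq:val} gives
\[
\binom{|S\cap\hat S|}2-2\,\dKT(\sigma,\hat\sigma)\ge\frac{k^2}2-\oP(k^2).
\]
Since $|S\cap\hat S|\le k$, this forces both $\dKT(\sigma,\hat\sigma)=\oP(k^2)$ and $|S\cap\hat S|=k-\oP(k)$.
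With \eqref{eq:size}, the latter gives $\dH(S,\hat S)=\oP(k)$, and strong recovery follows.

\subsubsection{Lower Bound}

Here $\lambda\mu\le\lambda k\to0$, so Proposition~\ref{prop:main} applies with $N=2k$ and $D=\infty$.
Given any estimator $\hat S$, apply \eqref{eq:mse} to $f=\One\{i\in\hat S\}$ and sum over $i$.
By Cauchy--Schwarz and \eqref{eq:size},
\[
\EE\,\dH(S,\hat S)\ge(1-8\rho)k-2\,\EE\big[|S|\,\One\{|S|>2k\}\big]\ge(1-8\rho)k-2\sqrt{2k}=(1-o(1))k.
\]
This rules out weak support recovery, and hence strong recovery.\qed

\end{document}
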